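\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\var}{{\mathrm{var}}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\convdistr}{\stackrel{\mathrm d}{\to}}
\def\d{{\mathrm d}}

\begin{document}

\title{The price of long memory in tail estimation for subordinated Gaussian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kulik and Soulier showed that long memory does not affect the Hill estimator in
stochastic volatility models, and asked what happens for heavy tailed functions
$G(X_i)$ of a long memory Gaussian sequence. We answer by finding the exact
minimax rate for the tail index in the Hall class, for every Hurst index $H$.
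Above a critical value of $H$, the Hill estimator loses a power of the sample
size $n$, whatever number of extremes it uses. If $G$ is arbitrary, so does
every estimator. If $G$ is nondecreasing, this loss can be avoided: the minimax
rate is the i.i.d. rate multiplied by $1$, $\log n$ or $(\log n)^3$, according
to the value of $H$. In this case we also find the minimax rate for extreme
quantiles, and an estimator of the tail index whose Gaussian limit does not
depend on the memory.
\end{abstract}

\section{Introduction}

This paper determines how accurately the tail of a heavy tailed function of a
long memory Gaussian sequence can be estimated. For i.i.d. observations the
answer is classical. If their distribution function $F$ satisfies
\begin{equation}\label{eq:hall}
1-F(y)=Ay^{-1/\gamma}\{1+O(y^{-\beta/\gamma})\}\;,\qquad y\to\infty\;,
\end{equation}
then the best possible rate for the estimation of $\gamma$ is
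\[
r_n=n^{-\beta/(2\beta+1)}\;,
\]
see \cite{HW,Drees,Novak}. With $Y_{1:n}\le\dots\le Y_{n:n}$ the order
statistics, this rate is attained for a suitable $k$ by the Hill estimator
\[
\hat\gamma^{\rm Hill}_k=\frac1k\sum_{i=1}^k\log\frac{Y_{n-i+1:n}}{Y_{n-k:n}}\;.
\]

We work with a standard stationary Gaussian sequence $\{X_i\}$ with Hurst index
$H\in(1/2,1)$, and we observe the subordinated sequence
\[
Y_i=G(X_i)\;,\qquad 1\le i\le n\;.
\]
Both $G$ and the covariance of $\{X_i\}$ are unknown, and the marginal
distribution satisfies (\ref{eq:hall}). No moment condition is imposed. When
$G$ is nondecreasing, this is the Gaussian copula model, the usual way of
combining a given marginal distribution with long memory.

For stochastic volatility sequences $\sigma(X_i)Z_i$, whose heavy tail comes
from an i.i.d. noise $\{Z_i\}$, Kulik and Soulier \cite{KS} proved that the
Hill estimator behaves as in the i.i.d. case for every $H$. See
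\cite{BIK,BGK} for extensions. In their introduction they left open whether
this remains true for subordinated Gaussian sequences with infinite variance.
The closest work on subordinated sequences is \cite{Kulik}, where long memory
is shown to change the scaling of sums of extreme values; see also \cite{BD}
for extremal limit theory. For long memory linear processes, a robust tail
index estimator is studied in \cite{BDS}, and peaks-over-threshold statistics,
including the Hill estimator, in \cite{SOS}. These papers describe particular
statistics. They do not decide whether an effect of long memory is a defect of
the statistic or a real loss of information. To our knowledge, no minimax rate
was available for the present model.

We find these rates for all $H$ and $\beta$. There are two critical values,
\[
H_*=\frac{\beta+1}{2\beta+1}\;,\qquad H_{**}=\frac{3\beta+2}{4\beta+2}\;,
\]
at which $n^{H-1}$ and $n^{2H-2}$, respectively, equal $r_n$. For $H>H_*$, the
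error of the Hill estimator is at least of order $n^{H-1}/\sqrt{\log n}$, for
every $k$ and even for exact Pareto data (Proposition~\ref{prop:hill}). If $G$
is arbitrary, then this is the minimax rate (Theorem~\ref{thm:general}), so the
question of \cite{KS} has a negative answer for every estimator.

Our main result, Theorem~\ref{thm:main}, shows that the Gaussian copula model
is very different. There the minimax rate is
\begin{equation}\label{eq:vn}
v_n=\begin{cases}
r_n & \text{if } H\le H_*\;,\\
r_n\log n & \text{if } H_*<H\le H_{**}\;,\\
r_n(\log n)^3 & \text{if } H>H_{**}\;.
\end{cases}
\end{equation}
Long memory thus has an unavoidable price, but the price never exceeds
$(\log n)^3$, however close $H$ is to 1. The same factors apply to extreme
quantiles. For $H>H_*$, quantiles beyond the range of the data can therefore be
estimated with a relative error polynomially smaller than $n^{H-1}$, which is
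the order of the error of the empirical distribution function \cite{DT}.

The reason is that long memory hides only the location and the scale of the
Gaussian sample. All its other effects on the order statistics can be estimated
from the time ordering of the ranks. An error of location or scale tilts the
Pareto quantile plot, which misleads the Hill estimator. It also bends the plot
slightly, and the tilt can be recovered from the bending. The resulting
estimator is defined in Section~\ref{sec:estimator}. The proofs are in
Section~\ref{sec:proofs}.

\section{Results}

\subsection{Minimax rates}

Fix $H\in(1/2,1)$, $K\ge2\pi/(1-H)$, $\beta>0$, $B>0$ and
$0<\gamma_-<\gamma_+$.

\paragraph{Assumption (LM)} The sequence $\{X_i\}$ is centered, stationary and
Gaussian, with covariances
$\rho_j=\int_{-\pi}^{\pi}\e^{\mathrm ij\omega}f(\omega)\,\d\omega$, where
$\rho_0=1$ and
\[
K^{-1}\le f(\omega)\le K|\omega|^{1-2H}\;.
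\]
For $K$ large, this covers fractional Gaussian noise and invertible FARIMA
sequences with Hurst index in $[1/2,H]$. We say that $f$ has \emph{exact order}
$H$ if, in addition, $\inf_\omega|\omega|^{2H-1}f(\omega)>0$. An example is
\[
f_0(\omega)=(1-H)\pi^{2H-2}|\omega|^{1-2H}\;.
\]

The next assumption is the quantile form of (\ref{eq:hall}). Write
$\Lambda(t)=\log F^{\leftarrow}(1-\e^{-t})$, where $F^\leftarrow$ is the
quantile function of $Y_1$.

\paragraph{Assumption (SO)} The distribution function $F$ is continuous, and
there exist $\gamma\in[\gamma_-,\gamma_+]$ and $\kappa\in\mathbb R$ such that
\[
|\Lambda(t)-\kappa-\gamma t|\le B\e^{-\beta t}\;,\qquad t\ge1\;.
\]

Let $\mathcal P$ be the set of laws of sequences $Y_i=G(X_i)$, with $G$
measurable, that satisfy (LM) and (SO). Let $\mathcal P^\uparrow$ be the subset
for which $G$ is nondecreasing. We call $v_n$ the \emph{minimax rate} for a
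real parameter $\theta$ in a model if some estimator $\hat\theta_n$ satisfies
\[
\lim_{x\to\infty}\limsup_{n\to\infty}\,\sup_{\pr}\,
\pr(|\hat\theta_n-\theta|>xv_n)=0\;,
\]
and if, for some $c>0$,
\[
\liminf_{n\to\infty}\,\inf_{\tilde\theta_n}\,\sup_{\pr}\,
\pr(|\tilde\theta_n-\theta|>cv_n)\ge1/4\;.
\]
The suprema are over the model, and the infimum is over all estimators based on
$Y_1,\dots,Y_n$.

\begin{thm}\label{thm:main}
Consider the model $\mathcal P^\uparrow$, and define $v_n$ by (\ref{eq:vn}).
\begin{enumerate}[(i)]
\item The minimax rate for $\gamma$ is $v_n$.
\item If $\log n\le t_n=O(\log n)$, the minimax rate for the extreme
log-quantile $\Lambda(t_n)$ is $v_n\log n$.
\end{enumerate}
\end{thm}

For $H>H_*$, the Hill estimator is far from this rate.

\begin{prop}\label{prop:hill}
Assume {\rm(LM)} with $f$ of exact order $H$. Let $G$ be nondecreasing and
$F(y)=1-y^{-1/\gamma}$, $y\ge1$. There exists $c>0$ such that, for all large
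$n$ and all $1\le k<n$,
\[
\pr\left(|\hat\gamma_k^{\rm Hill}-\gamma|>cn^{H-1}/\sqrt{\log n}\right)\ge1/4\;.
\]
\end{prop}

Without monotonicity, no estimator escapes this loss.

\begin{thm}\label{thm:general}
In the model $\mathcal P$, the minimax rate for $\gamma$ is
\[
\bar v_n=\begin{cases}
r_n & \text{if } H<H_*\;,\\
r_n\sqrt{\log n}/\log\log n & \text{if } H=H_*\;,\\
n^{H-1}/\sqrt{\log n} & \text{if } H>H_*\;.
\end{cases}
\]
\end{thm}

\subsubsection*{Remarks}
\begin{enumerate}[-]
\item The value $H_*$ appears in \cite[Section 2.4]{KS}, as the boundary beyond
which the long memory limit of the tail empirical process with deterministic
levels can dominate the bias.
\item The lower bounds only use spectral densities whose ratio to $f_0$ tends
to 1 uniformly. Knowing the Hurst index exactly would not improve the rates.
\item For extreme quantiles, the comparison with stochastic volatility is
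reversed. In the model $\e^{X_i}Z_i$, a shift of $\{X_i\}$ is the same as a
change of scale of the noise. If that scale is unknown and $f$ has exact order
$H$, Lemma~\ref{lem:tv}(i) shows that no log-quantile can be estimated at a
rate faster than $n^{H-1}$. Theorem~\ref{thm:main}(ii) beats this rate whenever
$H>H_*$.
\end{enumerate}

\paragraph{Example} For $\beta=1$ we have $H_*=2/3$ and $H_{**}=5/6$. If
$H=0.9$, the error of the Hill estimator is at least of order
$n^{-1/10}/\sqrt{\log n}$, whereas the minimax rate in $\mathcal P^\uparrow$ is
$n^{-1/3}(\log n)^3$.

\subsection{Tail index estimation}\label{sec:estimator}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function,
let $\bar\Phi=1-\Phi$, and put
\[
\tau=-\log\bar\Phi\;,\qquad\lambda=\tau'=\phi/\bar\Phi\;,\qquad\chi=\tau^{-1}\;.
\]
In the model $\mathcal P^\uparrow$, the function $G$ is strictly increasing,
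because $F$ is continuous. Thus $\{Y_i\}$ and $\{X_i\}$ have the same ranks,
and almost surely $\log Y_i=\Lambda(\tau(X_i))$ whenever $\tau(X_i)\ge1$.

Let $H_m$ be the monic Hermite polynomials. Write $L=\log n$, and fix an odd
integer $M\ge3$ such that $(M+1)(1-H)>1/2$. The estimator is built in two
steps.

The first step uses only the ranks. Let $\zeta\in\mathbb R^n$ be the vector of
normal scores $\zeta_i=\Phi^{-1}(\mathrm{rank}(Y_i)/(n+1))$. Functions act on
vectors coordinatewise. For $V,V'\in\mathbb R^n$ and a polynomial $g$, define
\begin{align*}
\langle V,V'\rangle&=\frac1n\sum_{i=2}^n(V_i-V_{i-1})(V'_i-V'_{i-1})\;,\\
\mathcal E_g(V)&=\langle V,g(V)\rangle-\langle V,V\rangle\,\frac1n\sum_{i=1}^ng'(V_i)\;.
\end{align*}
For $q=(q_2,\dots,q_{M-1})$, put
\[
P_q(z)=z+\sum_{m=2}^{M-1}q_mH_m(z)\;,\qquad
\mathcal E(q)=\big(\mathcal E_{H_m}(P_q(\zeta))\big)_{2\le m\le M-1}\;.
\]
Let $\hat q$ minimize the Euclidean norm $|\mathcal E(q)|$ over $|q|\le1/L$.

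The second step uses at most four order statistics. Let $k=k(n)$ satisfy
\begin{equation}\label{eq:k}
n^{\epsilon_0}\le k\le n^{1-\epsilon_0}\quad\text{for some }\epsilon_0>0\;.
\end{equation}
Put $T=\log(n/k)$ and, for $0\le j\le3$,
\[
k_j=\lfloor k\e^{-j}\rfloor\;,\quad z_j=\chi(T+j)\;,\quad
\hat x_j=P_{\hat q}(z_j)\;,\quad y_j=\log Y_{n-k_j:n}\;.
\]
For $p\in\{1,2,3\}$, let $(\hat\kappa_p,\hat\gamma_p)$ be the first two
coordinates of a minimizer of
\begin{equation}\label{eq:criterion}
\sum_{j=0}^p\big\{y_j-\kappa'-\gamma'\tau((1+a')\hat x_j+b')\big\}^2
\end{equation}
over $(\kappa',\gamma',b',a')\in\mathbb R^2\times[-L^{-10},L^{-10}]^2$, where we
impose $a'=0$ if $p\le2$, and also $b'=0$ if $p=1$. Minimizers are chosen
measurably. The estimators are set to zero when they are undefined, an event
whose probability tends to zero. Put
\[
(d_1,d_2,d_3)=(0,1,3)\;.
\]

\begin{thm}\label{thm:upper}
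Assume (\ref{eq:k}). The following statements hold uniformly over
$\mathcal P^\uparrow$.
\begin{enumerate}[(i)]
\item The error $|\hat\gamma_p-\gamma|+|\hat\kappa_p-\kappa|/L$ is
\[
O_P\left(L^{d_p}\left\{k^{-1/2}+(k/n)^\beta\right\}
+1_{\{p=1\}}\frac{n^{H-1}}{\sqrt L}+1_{\{p\le2\}}n^{2H-2}\right).
\]
\item If $\sqrt k\,(k/n)^\beta\to0$, then
\[
\frac{\sqrt k}{4\log^3(n/k)}\left(\frac{\hat\gamma_3}{\gamma}-1\right)
\convdistr\mathcal N\big(0,(\e-1)(1+4\e+\e^2)\big)\;.
\]
\end{enumerate}
\end{thm}

The third regime in (\ref{eq:vn}) is entirely due to the unknown covariance.

\begin{cor}\label{cor:known}
Consider the submodel of $\mathcal P^\uparrow$ in which $f$ is known and has
exact order $H$. The minimax rate for $\gamma$ is $r_n$ if $H\le H_*$, and
$r_n\log n$ for all $H>H_*$.
\end{cor}

\subsubsection*{Remarks}
\begin{enumerate}[-]
\item Theorem~\ref{thm:upper}(ii) is a counterpart, for the Gaussian copula
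model, of the result of \cite{KS} on the Hill estimator. Neither the
normalization nor the limit involves the dependence. Only an upper bound on $H$
is needed, in order to choose $M$.
\item The statements are asymptotic. The constants are large and have not been
optimized, and we make no claim about moderate sample sizes. The optimal $k$
depends on $\beta$, and the optimal $p$ on $\beta$ and $H$. Adaptation to these
parameters is not treated.
\end{enumerate}

\section{Proofs}\label{sec:proofs}

We write $\delta=n^{H-1}$, and ``w.h.p.'' for ``with probability tending to
one''. In the upper bounds, the law of the data may vary with $n$ within the
model, which makes all stochastic orders uniform. The positive constants $c$
and $C$ may change from line to line. They depend only on the fixed parameters
of the model and on $M$ and $\epsilon_0$, and also on $f$ in statements about a
given $f$ of exact order $H$.

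\subsection{Gaussian long memory sequences}

\begin{lem}\label{lem:cov}
Let a stationary sequence have unit variance and spectral density
$f(\omega)\le2K|\omega|^{1-2H}$. Then
\[
\frac1{n^2}\sum_{i,j=1}^n\rho_{i-j}^m\le C\Big(\delta^{2m}+\frac Ln\Big)
\quad(1\le m\le M)\;,\qquad
\sup_{m>M}\sum_{j\in\mathbb Z}|\rho_j|^m\le C\;.
\]
\end{lem}

\begin{proof}
The quantity
\[
\sum_{i,j=1}^n\rho_{i-j}^m=\int_{[-\pi,\pi]^m}
\Big|\sum_{j=1}^n\e^{\mathrm ij(\omega_1+\dots+\omega_m)}\Big|^2
\prod_{l=1}^mf(\omega_l)\,\d\omega_l
\]
is monotone in $f$. We have $f\le Cf_0$, and the covariances of $f_0$ are
$O(|j|^{2H-2})$. For $m\le M+1$ the sum is therefore at most
$Cn\sum_{j=1}^nj^{-2m(1-H)}$. This gives the first bound. For $m=M+1$ it gives
$Cn$. Since $M+1$ is even, dividing by $n$ and letting $n\to\infty$ yields
$\sum_j|\rho_j|^{M+1}\le C$. Finally, $|\rho_j|\le1$.
\end{proof}

Let $\tv$ denote the total variation distance between the laws of two random
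vectors, and let $X=(X_1,\dots,X_n)$. For $U=0$, part (i) of the next lemma
reflects the known accuracy of the best linear estimator of a mean
\cite{Adenstedt}.

\begin{lem}\label{lem:tv}
Assume {\rm(LM)} with $f$ of exact order $H$.
\begin{enumerate}[(i)]
\item Let $\{U_i\}$ be a centered stationary sequence, independent of $X$, with
spectral measure carried by $[-1/n,1/n]$. For $b\in\mathbb R$,
\[
\tv^2(X+U+b,X)\le C\delta^{-2}(b^2+\E[U_1^2])\;.
\]
\item If $h$ is continuous and piecewise $C^1$, with $|h'|\le1/2$, then
\[
\tv^2(X+h(X),X)\le Cn\,\E[h(X_1)^2+h'(X_1)^2]\;.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Pinsker's inequality, it suffices to bound the Kullback--Leibler
divergences. Let $\Sigma$ be the covariance matrix of $X$.

(i) By convexity, the divergence is at most
$\frac12\E[(U+b)^\top\Sigma^{-1}(U+b)]$. By the spectral representation of $U$,
it is enough to show that $v^*\Sigma^{-1}v\le C\delta^{-2}$ for
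$v=(\e^{\mathrm ij\omega})_{1\le j\le n}$ and $|\omega|\le1/n$. Extend $v$ to
$\mathbb Z$ by $v_j=\e^{\mathrm ij\omega}\psi(j/n)$, where $\psi$ is a fixed
Lipschitz function equal to 1 on $[0,1]$ and to 0 outside $[-1,2]$. Let
$\hat v$ be the Fourier transform of the extension. We have
$v^*\Sigma^{-1}v=\sup_{w\in\mathbb C^n}|w^*v|^2/(w^*\Sigma w)$. By Parseval's
identity and the Cauchy--Schwarz inequality, this is at most
$C\int|\hat v|^2/f$. Since $1/f(u)\le Cn^{1-2H}(1+n^2u^2)$, we obtain the bound
\[
Cn^{1-2H}\sum_j\left\{|v_j|^2+n^2|v_{j+1}-v_j|^2\right\}\le Cn^{2-2H}\;.
\]

(ii) A change of variables shows that the divergence equals
\[
\E\Big[X^\top\Sigma^{-1}h(X)+\tfrac12h(X)^\top\Sigma^{-1}h(X)
-\sum_{i=1}^n\log(1+h'(X_i))\Big]\;.
\]
Since $\E[X_jh(X_i)]=\Sigma_{ij}\E[h'(X_1)]$, the first term has expectation
$n\E[h'(X_1)]$. We conclude using $\|\Sigma^{-1}\|\le K$ and
$u-\log(1+u)\le u^2$ for $|u|\le1/2$.
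\end{proof}

We shall use the two-point bound \cite[Chapter 2]{Tsybakov}: if two laws are at
total variation distance at most $1/2$ and their parameters differ by more than
$2x$, then every estimator has an error larger than $x$ with probability at
least $1/4$ under one of them.

\subsection{Decomposition of the empirical process}

Since $f\ge1/K$, we may assume that
\[
X_i=s\tilde X_i+\sqrt{1-s^2}\,Z_i\;,\qquad s^2=1-\pi/K\;,
\]
where the $Z_i$ are i.i.d. standard normal, and $\{\tilde X_i\}$ is an
independent Gaussian sequence with spectral density $(f-1/(2K))/s^2$.
Lemma~\ref{lem:cov} applies to $\{\tilde X_i\}$. Let $\mathcal X$ be the
$\sigma$-field it generates. Given $\mathcal X$, the $X_i$ are independent.
This lets us borrow from \cite{KS} the decomposition into a conditionally
independent part and a long memory part. We expand the latter to high order, in
the spirit of \cite{DT,HH}.

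Put $\bar F_n(x)=n^{-1}\sum_i1_{\{X_i>x\}}$ and
$\bar H_m=s^mn^{-1}\sum_iH_m(\tilde X_i)$. Mehler's formula gives
\begin{equation}\label{eq:decomp}
\bar F_n=\Psi_n+S_n+R_n\;,
\end{equation}
where $R_n=\bar F_n-\E[\bar F_n\mid\mathcal X]$ and
\[
\Psi_n=\bar\Phi+\phi\sum_{m=1}^M\frac{\bar H_m}{m!}H_{m-1}\;,\qquad
S_n=\phi\sum_{m>M}\frac{\bar H_m}{m!}H_{m-1}\;.
\]
By Lemma~\ref{lem:cov},
\begin{equation}\label{eq:Hm}
\bar H_m=O_P(\delta^m+\sqrt{L/n})\quad(m\le M)\;,\qquad
\E[\bar H_m^2]\le Cm!\,s^{2m}/n\quad(m>M)\;.
\end{equation}
The Cauchy--Schwarz inequality yields
\[
S_n(x)^2\le\phi(x)^2\sum_{j\ge0}\frac{s^jH_j(x)^2}{j!}\;
\sum_{m>M}\frac{s^{-m}\bar H_m^2}{m!}\;.
\]
The first series equals $(1-s^2)^{-1/2}\exp\{sx^2/(1+s)\}$, again by Mehler's
formula, and the second has expectation $O(1/n)$. Hence there is an
$\mathcal X$-measurable $\Xi_n=O_P(1)$ such that
\begin{equation}\label{eq:Sn}
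|S_n(x)|\le\Xi_nn^{-1/2}\phi(x)^{1/(1+s)}\quad\text{for all }x\;.
\end{equation}

We now invert $\Psi_n$ by the method of Cornish and Fisher \cite{CF}.

\begin{lem}\label{lem:CF}
There is an $\mathcal X$-measurable polynomial $Q_n$, w.h.p. of the form
$Q_n=b_n+(1+a_n)P_{q_n}$, such that
\begin{gather}
b_n=O_P(\delta)\;,\qquad a_n=O_P(\delta^2+\sqrt{L/n})\;,\qquad
|q_n|=O_P(\delta)\;,\label{eq:ab}\\
\sup_{|z|\le2\sqrt L}\frac{|\Psi_n(Q_n(z))-\bar\Phi(z)|}{\phi(z)}
=o_P(n^{-1/2})\;.\label{eq:CF}
\end{gather}
\end{lem}

\begin{proof}
Put $\bar H_0=1$. For real $z$ and complex $w$ and $y$, let
\[
\mathcal G(w,y)=-\int_0^y\e^{-zu-u^2/2}\,\d u
+\e^{-zy-y^2/2}\sum_{m=1}^M\frac{w^m\bar H_m}{m!}H_{m-1}(z+y)\;,
\]
so that $\mathcal G(1,y)=\{\Psi_n(z+y)-\bar\Phi(z)\}/\phi(z)$. Since
$(\phi H_{m-1})'=-\phi H_m$, Taylor's formula gives
\[
\mathcal G(w,y)=-y+\sum_{m,l}\frac{w^m\bar H_m(-y)^l}{m!\,l!}H_{m+l-1}(z)\;,
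\]
where $0\le m\le M$, $l\ge0$, and the pairs $(0,0)$ and $(0,1)$ are excluded.
Substitute $y(w)=\sum_{j=1}^Mw^j\Gamma_j$. The coefficient of $w^j$ in the last
sum involves only $\Gamma_1,\dots,\Gamma_{j-1}$. We can thus choose the
$\Gamma_j$ recursively so that $\mathcal G(w,y(w))=O(w^{M+1})$ as $w\to0$.

By induction, $\Gamma_j$ is a universal polynomial in $z$ and
$\bar H_1,\dots,\bar H_j$. It is homogeneous of weight $j$ when $\bar H_m$ is
given weight $m$, and has degree at most $j-1$ in $z$. Indeed, a term
$\bar H_m\Gamma_{j_1}\cdots\Gamma_{j_l}H_{m+l-1}(z)$ with $m+\sum j_i=j$ has
degree at most $\sum(j_i-1)+m+l-1=j-1$.

Set $Q_n(z)=z+\sum_{j=1}^M\Gamma_j$. By (\ref{eq:Hm}), a monomial of weight $j$
is $O_P(\delta^j+\sqrt{L/n})$. The coefficient of $H_i(z)$ in $Q_n(z)-z$ only
involves weights $j\ge i+1$. This proves (\ref{eq:ab}).

Let $\varepsilon=\max_{1\le m\le M}|\bar H_m|^{1/m}$, so that
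$|\Gamma_j|\le C\varepsilon^j(1+|z|)^{j-1}$. On the disc
$|w|\le\{\varepsilon(1+|z|)\}^{-1}$ we have $|y(w)|\le C/(1+|z|)$, and the
definition of $\mathcal G$ gives $|\mathcal G(w,y(w))|\le C$. If
$\varepsilon(1+|z|)\le1$, the Schwarz lemma yields
\[
|\mathcal G(1,y(1))|\le C\{\varepsilon(1+|z|)\}^{M+1}\;.
\]
By (\ref{eq:Hm}) and the choice of $M$,
\[
\varepsilon^{M+1}=O_P\big(\delta^{M+1}+(L/n)^{(M+1)/(2M)}\big)=O_P(n^{-1/2-c})\;,
\]
and (\ref{eq:CF}) follows.
\end{proof}

The bounds (\ref{eq:ab}) imply
\begin{equation}\label{eq:Qid}
\sup_{|z|\le2\sqrt L}\big\{|Q_n(z)-z|+|Q_n'(z)-1|\big\}=O_P(n^{-c})\;.
\end{equation}
The next lemma says that $Q_n$ carries the whole effect of long memory on the
order statistics. In it, $\zeta$ is the vector of normal scores of $X$.

\begin{lem}\label{lem:order}
\begin{enumerate}[(i)]
\item We have $\sum_{i=1}^n\{X_i-Q_n(\zeta_i)\}^2=O_P(L^7)$.
\item Under (\ref{eq:k}),
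$\big(z_0\sqrt k\,\{X_{n-k_j:n}-Q_n(z_j)\}\big)_{0\le j\le3}\convdistr\xi$,
where $\xi$ is centered Gaussian with $\E[\xi_i\xi_j]=\e^{i\wedge j}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $1\le j\le n$, put $z=\Phi^{-1}(j/(n+1))$ and
$\pi_j=\Phi(z)\wedge\bar\Phi(z)$. Then
$c\pi_j\le\phi(z)\le C\sqrt L\,\pi_j$. Suppose first that $n\pi_j\ge L^6$. Let
\[
u_j=L^2(n\pi_j)^{-1/2}\le1/L\;,\qquad x_\pm=Q_n(z\pm u_j)\;.
\]
By (\ref{eq:Sn}), (\ref{eq:CF}) and (\ref{eq:Qid}), on an
$\mathcal X$-measurable event of probability tending to one, we have for all
such $j$ both $|x_\pm-z|\le2/L$ and
\[
|\Psi_n(x_\pm)+S_n(x_\pm)-\bar\Phi(z\pm u_j)|\le L\sqrt{\pi_j/n}\le\pi_j\;.
\]
Given $\mathcal X$, the points $x_\pm$ are fixed, and $nR_n(x_\pm)$ is a sum of
independent centered indicators. On the above event its variance is at most
$Cn\pi_j$. By Bernstein's inequality, $|R_n(x_\pm)|\le L\sqrt{\pi_j/n}$ except
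with conditional probability $2\e^{-cL^2}$, which allows a union bound over
$j$. On the other hand,
\[
|\bar\Phi(z\pm u_j)-\bar\Phi(z)|\ge cL^2\sqrt{\pi_j/n}\;,\qquad
|n\bar\Phi(z)-(n-j)|\le1\;.
\]
Thus w.h.p., for all such $j$, we have
$n\bar F_n(x_+)\le n-j<n\bar F_n(x_-)$. This means $x_-<X_{j:n}\le x_+$, and so
$|X_{j:n}-Q_n(z)|\le2u_j$. These indices contribute at most
$4\sum_ju_j^2=O(L^5)$ to the sum. There are $O(L^6)$ other indices, and each
contributes $O(L)$, since $\max_i|X_i|\le2\sqrt L$ w.h.p.

(ii) Fix real numbers $u_0,\dots,u_3$, and let
$x_j=Q_n(z_j+u_j/(z_0\sqrt k))$. We have $\lambda(z_j)\sim z_0$ and
$\phi(x_j)=\e^{-T(1+o_P(1))}$. Since $s<1$, (\ref{eq:Sn}) gives
$nS_n(x_j)=o_P(\sqrt k)$. Together with (\ref{eq:CF}), this yields
\begin{equation}\label{eq:mean}
n\{\Psi_n(x_j)+S_n(x_j)\}=k_j-\e^{-j}u_j\sqrt k+o_P(\sqrt k)\;.
\end{equation}
Let $X_1^*$ be a copy of $X_1$, conditionally independent of it given
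$\mathcal X$. Their correlation is $s^2$. For $x=z_0-1$,
\[
\E\sum_{i=1}^n\pr(X_i>x\mid\mathcal X)^2\le n\pr(X_1+X_1^*>2x)
\le n\e^{-x^2/(1+s^2)}=o(k)\;.
\]
All $x_j$ exceed $x$ w.h.p. Hence the conditional covariance matrix of
$(nR_n(x_j)/\sqrt k)_j$ converges in probability to $(\e^{-(i\vee j)})_{i,j}$.
The summands are bounded by $k^{-1/2}$, so Lindeberg's theorem, applied
conditionally, shows that this vector converges in law to $(\e^{-j}\xi_j)_j$.
Finally, $X_{n-k_j:n}\le x_j$ if and only if $n\bar F_n(x_j)\le k_j$. By
(\ref{eq:decomp}) and (\ref{eq:mean}), the probability that this holds for all
$j$ tends to $\pr(\xi_j\le u_j,\ 0\le j\le3)$. We conclude with (\ref{eq:Qid}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\subsubsection{Heuristic}

Define
\[
g_1=\lambda\circ\chi\;,\qquad g_2=\chi\,g_1\;.
\]
For small $a$ and $b$, replacing $x$ by $(1+a)x+b$ changes $t=\tau(x)$ into
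about $t+bg_1(t)+ag_2(t)$. Here $g_1(t)\approx\sqrt{2t}$ and, up to a constant,
$g_2(t)\approx2t-\log t$. The data give the quantile plot with precision $r_n$
on a window of bounded length near $T\asymp L$. A shift $b$ changes the slope
by about $bT^{-1/2}$ and the second derivative by about $bT^{-3/2}$, so
correcting for it costs a factor $T$. If $a$ is also free, the two second
derivatives may cancel. The slope then changes by about $a$ and the third
derivative by about $aT^{-3}$, which costs a factor $T^3$. We now turn to the
proof.

\subsubsection{The rank step}

The equations $\mathcal E_g=0$ can be viewed as score equations for a
transformation in the sense of Box and Cox \cite{BC}, with a Gaussian random
walk as working model. The working model is false, but Gaussian integration by
parts makes the equations asymptotically unbiased, and differencing removes
their long memory.

\begin{lem}\label{lem:rank}
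We have $|\hat q-q_n|=O_P(L^Cn^{-1/2})$.
\end{lem}

\begin{proof}
\emph{The equations at $X$.} Fix a polynomial $g$. Put
$D_i=2X_i-X_{i-1}-X_{i+1}$ and
\[
\sigma^2=\E[D_iX_i]=2(1-\rho_1)\ge4\pi/K\;,\qquad
W_i=D_ig(X_i)-\sigma^2g'(X_i)\;.
\]
Gaussian integration by parts gives $\E[W_i]=0$ and
\[
\E[W_iW_j]=\E[D_iD_j]\,\E[g(X_i)g(X_j)]
+\E[D_iX_j]\,\E[D_jX_i]\,\E[g'(X_i)g'(X_j)]\;.
\]
This is the covariance formula for divergences
\cite[Proposition 1.3.1]{Nualart}. The spectral density $(2-2\cos\omega)^2f$ of
$\{D_i\}$ is bounded, hence so is the operator norm of its covariance matrix.
The first terms therefore sum over $i,j\le n$ to at most $Cn\E[g(X_1)^2]$. The
numbers $\E[D_0X_j]$ are the Fourier coefficients of the bounded function
$(2-2\cos\omega)f$, so they are square summable, and the second terms sum to at
most $Cn\E[g'(X_1)^2]$. Summation by parts now gives
\[
\langle X,g(X)\rangle=\frac1n\sum_{i=1}^nD_ig(X_i)+O_P(1/n)
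=\frac{\sigma^2}n\sum_{i=1}^ng'(X_i)+O_P(n^{-1/2})\;.
\]
The case $g(x)=x$ reads $\langle X,X\rangle=\sigma^2+O_P(n^{-1/2})$. Hence
$\mathcal E_g(X)=O_P(n^{-1/2})$.

\emph{The equations at $q_n$.} Let $V=(X-b_n)/(1+a_n)$. Then
$\mathcal E_g(V)=\mathcal E_{\tilde g}(X)/(1+a_n)$, where
$\tilde g(x)=g((x-b_n)/(1+a_n))$ has coefficients of order $O_P(1)$. By
linearity in $\tilde g$, we get $\mathcal E_g(V)=O_P(n^{-1/2})$. W.h.p., both
$V$ and $P_{q_n}(\zeta)$ lie in $[-3\sqrt L,3\sqrt L]^n$. On this cube,
$\mathcal E_g$ is Lipschitz with constant $O(L^Cn^{-1/2})$ for the Euclidean
norm. By Lemma~\ref{lem:order}(i),
\begin{equation}\label{eq:Eq}
\mathcal E(q_n)=O_P(L^Cn^{-1/2})\;.
\end{equation}

\emph{The Jacobian.} The map $q\mapsto\mathcal E(q)$ is polynomial. Its
coefficients are fixed polynomials in finitely many empirical moments of
$\zeta_i$ and of $(\zeta_{i-1},\zeta_i)$. By Lemma~\ref{lem:order}(i) and
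(\ref{eq:Qid}), replacing $\zeta$ by $X$ changes these moments by $o_P(1)$. By
Wick's formula, the empirical moments of $X$ have variance
$O(n^{-1}\sum_{|j|\le n}|\rho_j|)$, which tends to zero by Lemma~\ref{lem:cov}
and H\"older's inequality. Thus, uniformly on $|q|\le1/L$, the Jacobian of
$\mathcal E$ differs by $o_P(1)$ from its population version at $q=0$.

In the population version, with the same notation for the bracket,
\[
\langle H_j,H_m\rangle=2\,m!\,(1-\rho_1^m)1_{\{j=m\}}\;,\qquad
\langle H_1,g\rangle=\sigma^2\E[g']\;,
\]
where expectations are under the standard normal law. For $j,m\ge2$, the
derivative of the $m$-th equation with respect to $q_j$ is
\begin{multline*}
\langle H_j,H_m\rangle+\langle H_1,H_m'H_j\rangle
-2\langle H_1,H_j\rangle\E[H_m']-\sigma^2\E[H_m''H_j]\\
=\langle H_j,H_m\rangle+\sigma^2\E[H_m'H_j']
=m!\,\{2(1-\rho_1^m)+m\sigma^2\}1_{\{j=m\}}\;.
\end{multline*}
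This matrix is diagonal, with entries bounded away from zero. Hence w.h.p.
$|\mathcal E(q)-\mathcal E(q')|\ge c|q-q'|$ on the ball $|q|\le1/L$, and this
ball contains $q_n$. The definition of $\hat q$ gives
$c|\hat q-q_n|\le2|\mathcal E(q_n)|$, and (\ref{eq:Eq}) concludes the proof.
\end{proof}

Under (\ref{eq:k}), any power of $L$ times $n^{-1/2}$ is $o(1/(z_0\sqrt k))$.
Lemmas~\ref{lem:order}(ii) and~\ref{lem:rank} therefore give
\begin{equation}\label{eq:key}
X_{n-k_j:n}=(1+a_n)\hat x_j+b_n+\frac{\xi_{n,j}}{z_0\sqrt k}\;,\qquad
(\xi_{n,j})_j\convdistr\xi\;.
\end{equation}
Moreover, $\hat x_j-z_j=O_P(n^{-c})$.

\subsubsection{A linear system}

As $x\to\infty$, the normal hazard rate has the expansion
$\lambda(x)=x+x^{-1}-2x^{-3}+10x^{-5}-\cdots$. It may be differentiated term by
term, because $\lambda'=\lambda(\lambda-x)$. With $x=\chi(t)\sim\sqrt{2t}$, we
have $\d/\d t=\lambda^{-1}\d/\d x$. Hence $g_1'=\lambda-x$ and
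$g_2'=1+x(\lambda-x)=2-2x^{-2}+\cdots$, and so
\begin{equation}\label{eq:g}
\begin{aligned}
g_1'&\sim x^{-1}\;,&\quad g_1''&\sim-x^{-3}\;,&\quad g_1'''&\sim3x^{-5}\;,\\
g_2'&\sim2\;,& g_2''&\sim4x^{-4}\;,& g_2'''&\sim-16x^{-6}\;.
\end{aligned}
\end{equation}

Vectors are now indexed by $0\le j\le p$. Put $\mathbf g_i=(g_i(T+j))_j$. Let
$\mathbf J$ be the square matrix whose columns are the first $p+1$ of the
vectors $(1)_j$, $(T+j)_j$, $\mathbf g_1$, $\mathbf g_2$. Let
$\Delta^l\mathbf w$ be the $l$-th forward difference of $\mathbf w$ at $j=0$,
and put $\|\mathbf u\|_*=|u_1|+|u_0|/T$.

\begin{lem}\label{lem:linear}
For large $T$, the matrix $\mathbf J$ is invertible, and
$\mathbf u=\mathbf J^{-1}\mathbf w$ satisfies, uniformly in $\mathbf w$,
\[
u_1=2^{p-1}T^{d_p}\{\Delta^p\mathbf w+o(|\mathbf w|)\}\;,\qquad
|\mathbf u|\le CT^{d_p+1}|\mathbf w|\;.
\]
Moreover, $\|\mathbf J^{-1}\mathbf g_1\|_*=O(T^{-1/2})$ if $p=1$, and
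$\|\mathbf J^{-1}\mathbf g_2\|_*=O(1)$ if $p\le2$.
\end{lem}

\begin{proof}
Put $x=\chi(T)$. The difference $\Delta^l\mathbf g_i$ is an average of
$g_i^{(l)}$ over $[T,T+l]$, so it has the equivalent given in (\ref{eq:g}). We
solve the system by applying $\Delta,\dots,\Delta^p$ to it. For $p=1$, we get
$u_1=\Delta\mathbf w$. For $p=2$,
\[
u_2=\frac{\Delta^2\mathbf w}{\Delta^2\mathbf g_1}\;,\qquad
u_1=\Delta\mathbf w-u_2\Delta\mathbf g_1
=x^2\{\Delta^2\mathbf w+o(|\mathbf w|)\}\;.
\]
For $p=3$, the second and third differences give
\[
\left\{\begin{pmatrix}-1&4\\3&-16\end{pmatrix}+o(1)\right\}
\begin{pmatrix}x^{-5}u_2\\x^{-6}u_3\end{pmatrix}
=\begin{pmatrix}x^{-2}\Delta^2\mathbf w\\\Delta^3\mathbf w\end{pmatrix}.
\]
The limiting matrix has determinant 4. Thus $u_2=O(x^5|\mathbf w|)$ and
$u_3=-\frac14x^6\{\Delta^3\mathbf w+o(|\mathbf w|)\}$, whence
\[
u_1=\Delta\mathbf w-u_2\Delta\mathbf g_1-u_3\Delta\mathbf g_2
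=\tfrac12x^6\{\Delta^3\mathbf w+o(|\mathbf w|)\}\;.
\]
In all cases $u_0=w_0-Tu_1-g_1(T)u_2-g_2(T)u_3$, where absent coordinates are
zero. Since $g_1(T)\sim x$ and $g_2(T)\sim x^2\sim2T$, the first assertions
follow. The last two follow by inserting $\mathbf w=\mathbf g_1$ or
$\mathbf w=\mathbf g_2$ in the exact formulas above. For $p=2$ and
$\mathbf w=\mathbf g_2$, note that $u_2=O(1/x)$.
\end{proof}

\subsubsection{Conclusion}

Recall that $T\asymp L$. For $\theta'=(\kappa',\gamma',b',a')$, put
\[
\mathbf m(\theta')=\big(\kappa'+\gamma'\tau((1+a')\hat x_j+b')\big)_j\;.
\]
Let $\theta^\circ$ be $(\kappa,\gamma,b_n,a_n)$ with its last $3-p$ coordinates
replaced by zero. For $\theta'$ admissible in (\ref{eq:criterion}), let
$\mathbf u(\theta')$ consist of the first $p+1$ coordinates of
\[
\big(\kappa'-\kappa,\ \gamma'-\gamma,\ \gamma(b'-b_n),\ \gamma(a'-a_n)\big)\;.
\]
W.h.p., $|a_n|$ and $|b_n|$ are at most $L^{-10}/2$, and all arguments of $\tau$
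that occur here are within $CL^{-19/2}$ of the corresponding $z_j$. We write
\[
\gamma'\tau(x')-\gamma\tau(x)=(\gamma'-\gamma)\tau(x')+\gamma\{\tau(x')-\tau(x)\}
\]
and apply the mean value theorem to the last term. This gives, for all
admissible $\theta'$,
\begin{equation}\label{eq:lin}
\mathbf m(\theta')-\mathbf m(\theta^\circ)
=\{\mathbf J+\mathbf E(\theta')\}\mathbf u(\theta')\;,\qquad
\|\mathbf E(\theta')\|\le CL^{-9}\;.
\end{equation}

Let $\mathbf w=(y_j)_j-\mathbf m(\theta^\circ)$. By (\ref{eq:key}),
$\tau(X_{n-k_j:n})=T+j+o_P(1)$, so (SO) gives
$y_j=\kappa+\gamma\tau(X_{n-k_j:n})+O_P((k/n)^\beta)$. Using (\ref{eq:key})
again and the same mean value argument,
\begin{multline}\label{eq:w}
\mathbf w=\frac\gamma{\sqrt k}\{(\xi_{n,j})_j+o_P(1)\}+O_P((k/n)^\beta)\\
+1_{\{p=1\}}\gamma b_n\{\mathbf g_1+O(L^{-9})\}
+1_{\{p\le2\}}\gamma a_n\{\mathbf g_2+O(L^{-9})\}\;.
\end{multline}
In particular $|\mathbf w|=O_P(n^{-c})$. Since $\|\mathbf J^{-1}\|\le CL^4$,
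there is w.h.p. an admissible $\theta'$ with
$\mathbf u(\theta')=\mathbf J^{-1}\mathbf w$. By (\ref{eq:lin}), its residual
$|(y_j)_j-\mathbf m(\theta')|$ is at most $CL^{-5}|\mathbf w|$. A minimizer
$\hat\theta$ exists, because (\ref{eq:lin}) makes the criterion coercive, and
its residual is no larger. Applying (\ref{eq:lin}) to $\hat\theta$ gives first
$|\mathbf u(\hat\theta)|\le CL^4|\mathbf w|$, and then
\begin{equation}\label{eq:final}
\mathbf u(\hat\theta)=\mathbf J^{-1}\{\mathbf w+O(L^{-5}|\mathbf w|)\}\;.
\end{equation}
Insert (\ref{eq:w}) and apply Lemma~\ref{lem:linear} to each term. Since
$|\mathbf g_1|+|\mathbf g_2|=O(L)$, we obtain
\[
\|\mathbf u(\hat\theta)\|_*=O_P\left(L^{d_p}\{k^{-1/2}+(k/n)^\beta\}
+1_{\{p=1\}}\frac{|b_n|}{\sqrt L}+1_{\{p\le2\}}|a_n|\right).
\]
With (\ref{eq:ab}) and $\sqrt{L/n}=o(k^{-1/2})$, this proves (i).

Under the assumption of (ii), with $p=3$, the same three results give
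\[
\frac{\sqrt k\,(\hat\gamma_3-\gamma)}{4T^3\gamma}\convdistr
\Delta^3\xi=(\xi_3-\xi_2)-2(\xi_2-\xi_1)+(\xi_1-\xi_0)\;.
\]
The increments $\xi_{j+1}-\xi_j$ are independent, with variances $\e^j(\e-1)$.
This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:known}}

\subsubsection{Upper bounds}

Take $k=\lfloor r_n^{-2}\rfloor$, so that $k^{-1/2}\sim(k/n)^\beta\sim r_n$. Use
$p=1$, $2$ and $3$ in the three cases of (\ref{eq:vn}). Since $\delta\le r_n$
for $H\le H_*$, and $\delta^2\le r_n$ for $H\le H_{**}$,
Theorem~\ref{thm:upper}(i) gives $\hat\gamma_p-\gamma=O_P(v_n)$. With (SO), it
also gives $\hat\kappa_p+\hat\gamma_pt_n-\Lambda(t_n)=O_P(Lv_n)$.

\subsubsection{Lower bounds}

Fix $\gamma_0\in(\gamma_-,\gamma_+)$ and a small $\epsilon>0$. The constants
below do not depend on $\epsilon$, and the bounds hold for $n$ large. Let
$\pr_0$ be the law of $Y_i=\exp\{\gamma_0\tau(X_i)\}$ with $f=f_0$, so that
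$\Lambda_0(t)=\gamma_0t$. Put $T=L/(2\beta+1)$. Then
\[
\e^{-\beta T}=r_n\;,\qquad n\e^{-T}r_n^2=1\;.
\]
We choose nonnegative numbers $a$, $b$ and $\eta$ as follows, those not
mentioned being zero.
\begin{enumerate}[(A)]
\item If $H\le H_*$, let $\eta=\epsilon r_n$. This is the type of perturbation
used in \cite{HW}.
\item If $H_*<H\le H_{**}$, let $b=\epsilon T^{3/2}r_n$.
\item If $H>H_{**}$, let $a=\epsilon T^3r_n$ and $b=-ag_2''(T)/g_1''(T)$. By
(\ref{eq:g}), $b\sim4a/\sqrt{2T}$.
\end{enumerate}
In all three cases,
\begin{equation}\label{eq:small}
a+b^2=o(\delta^2)\;.
\end{equation}

\emph{The second hypothesis.} Define
\[
\psi(t)=\tau((1+a)\chi(t)+b)\;,\qquad
\ell(t)=\psi(T)+(\psi'(T)+\eta)(t-T)\;.
\]
Let $\Lambda_1=\gamma_0\psi$ on $(0,T]$ and $\Lambda_1=\gamma_0\ell$ on
$(T,\infty)$. This function is continuous and strictly increasing. Let
$\{X_i'\}$ be centered Gaussian with spectral density
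\[
f_1=(1+a)^{-2}\left\{f_0+\tfrac n2(2a+a^2)1_{[-1/n,1/n]}\right\}.
\]
Then $\int f_1=1$, and $\sup|f_1/f_0-1|=O(a/\delta^2)\to0$. Since
$2/K\le f_0(\omega)\le|\omega|^{1-2H}$, (LM) holds. Let $\pr_1$ be the law of
$Y_i=\exp\Lambda_1(\tau(X_i'))$.

To check (SO), put $D=\psi-\ell$. For $1\le t\le2L$ and $0\le a,b\le1$, the
partial derivatives of $\psi$ in $(t,a,b)$ of order at most four are $O(L^C)$.
Since $(a+b)^2L^C=o(r_n)$, Taylor's formula in $(a,b)$ gives
\begin{equation}\label{eq:psi}
\psi(t)=t+bg_1(t)+ag_2(t)+o(r_n)\quad\text{in }C^2([1,2L])\;.
\end{equation}
Consider $bg_1''+ag_2''$ on $[T/2,2L]$. By (\ref{eq:g}), it is
$O(\epsilon r_n)$ in case (B). In case (C) it vanishes at $T$, and its
derivative is $O(bT^{-5/2}+aT^{-3})=O(\epsilon r_n)$. On $[1,T/2]$ it is
$O(a+b)=O(\epsilon r_nT^3)$. In all cases, therefore,
$|\psi''(t)|\le C\epsilon r_n(1+|t-T|)^3$ on $[1,2L]$. As $D(T)=0$ and
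$D'(T)=-\eta$, we obtain
\begin{equation}\label{eq:D}
|D(t)|+|D'(t)|\le C\epsilon r_n(1+|t-T|)^5\;,\qquad1\le t\le2L\;.
\end{equation}
For $t\le T$, the right side is at most $C\epsilon\e^{-\beta t}$. Hence
$|\Lambda_1(t)-\gamma_0\ell(t)|\le B\e^{-\beta t}$ for all $t\ge1$, if
$\epsilon$ is small. Thus $\pr_1\in\mathcal P^\uparrow$, with index
$\gamma_1=\gamma_0(\psi'(T)+\eta)\to\gamma_0$.

\emph{Separation.} By (\ref{eq:psi}) and (\ref{eq:g}),
\[
\gamma_1-\gamma_0=\gamma_0\{\eta+bg_1'(T)+ag_2'(T)\}+o(r_n)\ge c\epsilon v_n\;.
\]
Since $\psi(T)\ge T$ and $t_n-T\ge cL$, we also have
\[
\Lambda_1(t_n)-\Lambda_0(t_n)\ge(\gamma_1-\gamma_0)(t_n-T)\ge c\epsilon Lv_n\;.
\]

\emph{Total variation.} Put $V=(1+a)X'+b$. It has the law of $X+U+b$, with $U$
as in Lemma~\ref{lem:tv}(i) and $\E[U_1^2]=2a+a^2$. By (\ref{eq:small}),
$\tv(V,X)\to0$. Define a continuous function $h$ by
\[
h(\chi(\psi(t)))=\chi(\ell(t))-\chi(\psi(t))\;,\qquad T\le t\le2L\;,
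\]
with $h$ zero to the left of this range and constant to the right of it. Under
$\pr_1$, we have $\log Y_i=\gamma_0\tau(V_i+h(V_i))$ for all $i\le n$, unless
$\max_i\tau(X'_i)>2L$. That event has probability at most $1/n$. At the point
$\chi(\psi(t))$,
\[
1+h'=\frac{\chi'(\ell(t))\,\ell'(t)}{\chi'(\psi(t))\,\psi'(t)}\;.
\]
The functions $\chi'=1/g_1$ and $(\log\chi')'=-g_1'/g_1$ are bounded on
$[1,\infty)$. Also, $\psi(t)-t$ and $\psi'(t)-1$ tend to zero uniformly on
$[1,2L]$. So (\ref{eq:D}) implies that $\sup|h'|\to0$ and
\[
|h(x)|+|h'(x)|\le C\epsilon r_n(1+|\tau(x)-T|)^51_{\{\tau(x)>T-1\}}\;.
\]
Since $\tau(X_1)$ is standard exponential,
\[
n\E[h(X_1)^2+h'(X_1)^2]\le C\epsilon^2n\e^{-T}r_n^2=C\epsilon^2\;.
\]
By Lemma~\ref{lem:tv}(ii), the distance between the two laws of the sample is
at most
\[
1/n+\tv(V,X)+\tv(X+h(X),X)\le C\epsilon+o(1)\;.
\]
For $\epsilon$ small, the two-point bound applies. This completes the proof of
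Theorem~\ref{thm:main}. \qed

\subsubsection{Known spectral density}

The constructions (A) and (B) have $a=0$, so they leave the spectral density
unchanged and work with any $f$ of exact order $H$ in place of $f_0$.
Construction (B) only requires $H>H_*$. This gives the lower bounds in
Corollary~\ref{cor:known}.

Only the case $H>H_{**}$ of the upper bound is new. Let
$\hat V=P_{\hat q}(\zeta)$. By Lemmas~\ref{lem:order}(i) and~\ref{lem:rank},
and since $\langle X,X\rangle=2(1-\rho_1)+O_P(n^{-1/2})$,
\[
\hat A:=\big\{2(1-\rho_1)/\langle\hat V,\hat V\rangle\big\}^{1/2}
=1+a_n+O_P(L^Cn^{-1/2})\;.
\]
Replace $\hat x_j$ by $\hat A\hat x_j$. Then (\ref{eq:key}) holds with a new
$a_n=O_P(L^Cn^{-1/2})=o_P(r_n)$. The proof of Theorem~\ref{thm:upper}(i), with
$p=2$ and $k=\lfloor r_n^{-2}\rfloor$, gives the rate $Lr_n$. \qed

\subsection{Proof of Proposition \ref{prop:hill}}

Here $\log Y_i=\gamma\tau(X_i)$, so the Hill estimator equals
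\[
\Gamma(X)=\frac\gamma k\sum_{i=1}^k\int_{X_{n-k:n}}^{X_{n-i+1:n}}\lambda(x)\,\d x\;.
\]
By Lemma~\ref{lem:tv}(i), we can fix $\epsilon>0$ such that $b=\epsilon\delta$
satisfies $\tv(X+b,X)\le1/4$. For $x\le2\sqrt L$, we have
$(\log\lambda)'(x)=\lambda(x)-x\ge c/\sqrt L$. Put $u=cb/\sqrt L$. W.h.p.
$\max_iX_i+b\le2\sqrt L$, and then $\Gamma(X+b)\ge(1+u)\Gamma(X)$ for every
$k$. In that case $\Gamma(X)$ and $\Gamma(X+b)$ cannot both be within
$\gamma u/3$ of $\gamma$. The probabilities of these two events differ by at
most $1/4$, so $\pr(|\Gamma(X)-\gamma|\le\gamma u/3)\le5/8+o(1)$, uniformly in
$k$. \qed

\subsection{Proof of Theorem \ref{thm:general}}

Put $\nu=r_n\vee(\delta\sqrt L)$. In all three cases,
$\bar v_n\asymp\nu/\{1+\log(\nu/r_n)\}$.

\subsubsection{Upper bound}

For $1\le t\le L$, let $A_t=\{x:G(x)>\e^{\Lambda(t)}\}$ and
$N_t=\sum_{i=1}^n1_{A_t}(X_i)$. Since $F$ is continuous,
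$\pr(X_1\in A_t)=\e^{-t}$. H\"older's inequality with exponent $L$ gives
\[
|\E[H_m(X_1)1_{A_t}(X_1)]|\le C\e^{-t}L^{m/2}\;,\qquad m\le M\;.
\]
Expanding $1_{A_t}$ in Hermite polynomials and using Lemma~\ref{lem:cov},
\[
\var\Big(\frac{N_t}{n\e^{-t}}\Big)
\le C\sum_{m=1}^ML^m\Big(\delta^{2m}+\frac Ln\Big)+\frac{C\e^t}n
\le C\Big(\nu^2+\frac{\e^t}n\Big)\;.
\]
Let $k'=\lceil\nu^{-2}\rceil$ and $k''=\lceil\e n\nu^{1/\beta}\rceil$. Then
\[
\log(k''/k')=1+(2+1/\beta)\log(\nu/r_n)+o(1)\;.
\]
For $k\in\{k',k''\}$, we have $k^{-1/2}+(k/n)^\beta\le C\nu$. Apply Chebyshev's
inequality at $t_\pm=\log(n/k)\pm x\nu$. For $n$ large,
$N_{t_+}\le k<N_{t_-}$ with probability at least $1-C/x^2$, and then
$\Lambda(t_-)<\log Y_{n-k:n}\le\Lambda(t_+)$. By (SO),
$\log Y_{n-k:n}=\kappa+\gamma\log(n/k)+O_P(\nu)$. Hence
\[
\frac{\log Y_{n-k':n}-\log Y_{n-k'':n}}{\log(k''/k')}=\gamma+O_P(\bar v_n)\;.
\]

\subsubsection{Lower bound}

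For $H<H_*$, the bound follows from Theorem~\ref{thm:main}. For $H\ge H_*$, we
first show that independent noise can be built into the function $G$.

\begin{lem}\label{lem:kernel}
Assume {\rm(LM)} and fix $n$. Given $X$, let $Y_1,\dots,Y_n$ be independent,
with laws $\Pi(X_i,\cdot)$ for some Markov kernel $\Pi$. There are measurable
functions $G_N$ such that $G_N(X_1)$ has the law of $Y_1$ and
$\tv(G_N(X),Y)\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
Cut $\mathbb R$ into $2^N$ intervals of equal Gaussian measure. On each
interval $I$, let $G_N$ be the quantile transform that maps the law of $X_1$
given $X_1\in I$ to the law of $Y_1$ given $X_1\in I$. This preserves the
marginal law. Let $\varphi$ be the density of $X$ with respect to the standard
Gaussian measure on $\mathbb R^n$, and let $\varphi_N$ be its average over the
product cells. If $X$ had density $\varphi_N$, then $G_N(X)$ and $Y$ would have
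the same law. Hence $\tv(G_N(X),Y)\le\|\varphi-\varphi_N\|_1$, which tends to
zero by martingale convergence.
\end{proof}

It is thus enough to find two hypotheses defined by kernels. We take $f=f_0$,
and $\gamma_0$ and $\epsilon$ as before. Now $\nu=\delta\sqrt L$. Put
\[
T_1=\frac1\beta\log\frac1\nu\;,\quad T_2=\log(n\nu^2)\;,\quad
b=\epsilon\delta\;,\quad\eta=\frac{b\sqrt{T_1}}{4(T_2-T_1)}\;.
\]
Then $T_1\asymp L$ and $T_2-T_1=(2+1/\beta)\log(\nu/r_n)\to\infty$. Hence
$\eta\asymp\epsilon\bar v_n$ and $b+\eta\le C\epsilon\nu$. Define $\mu$ on
$(T_1,\infty)$ by
\[
b\mu(u)=\begin{cases}\eta(u-T_1)&\text{if }u\le T_2\;,\\
\eta(T_2-T_1)-\log(1-\eta)&\text{if }u>T_2\;.\end{cases}
\]
For $n$ large, $0\le\mu\le\sqrt{T_1}-1$.

\emph{The hypotheses.} We couple a standard exponential variable $E$ with a
standard normal variable $N$. Given $E=u>T_1$, let $N$ be uniform on
$[\mu(u),\mu(u)+1]$. This accounts for a part of the law of $N$ that is carried
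by $[0,\sqrt{T_1}]$ and has density at most $\e^{-T_1}$, which is smaller than
$\phi$ there. Given $E=u\le T_1$, give $N$ the law, not depending on $u$, that
makes $N$ standard normal. Let $\Pi(x,\cdot)$ be the law of $E$ given $N=x$.

Given $X$, draw independent variables $E_i$ from $\Pi(X_i,\cdot)$ and $E_i'$
from $\Pi(X_i+b,\cdot)$, and set
\[
E_i''=E_i'\wedge T_2+\frac{(E_i'-T_2)_+}{1-\eta}\;.
\]
The two hypotheses are $Y_i=\e^{\gamma_0E_i}$ and $Y_i=\e^{\gamma_0E_i''}$. The
first has an exact Pareto marginal distribution with index $\gamma_0$.

\emph{The second marginal distribution.} The density of $E_1'$ at $u$ is
$\e^{-u}\E[\e^{bN-b^2/2}\mid E=u]$. It is proportional to $\e^{-u}$ on
$(0,T_1]$. Beyond $T_1$ it equals $c_b\e^{-u+b\mu(u)}$, where
$c_b=\e^{-b^2/2}(\e^b-1)/b=1+O(b)$. By the choice of $\mu$, the density of
$E_1''$ is $c_b\e^{-u+\eta(u-T_1)}$ on the whole of $(T_1,\infty)$. Thus
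$t(u)=-\log\pr(E_1''>u)$ agrees on $[T_1,\infty)$ with the affine function
\[
\ell(u)=u-\eta(u-T_1)-\log\{c_b/(1-\eta)\}\;.
\]
On $[0,T_1]$ we have $t(u)=u+O(b+\eta)$, and so
\[
|t(u)-\ell(u)|\le C\epsilon\e^{-\beta T_1}(1+T_1-u)\le C\epsilon\e^{-\beta t(u)}\;.
\]
Since $\Lambda(t(u))=\gamma_0u$, Assumption (SO) holds for small $\epsilon$,
with index $\gamma_0/(1-\eta)$. The two indices differ by at least
$c\epsilon\bar v_n$.

\emph{Total variation.} By Lemma~\ref{lem:tv}(i),
$\tv((E_i),(E_i'))\le\tv(X,X+b)\le C\epsilon$. Since $\mu$ is constant beyond
$T_2$, the excess over $T_2$ is standard exponential under every $\Pi(x,\cdot)$
that charges $(T_2,\infty)$. So, given $(E_i'\wedge T_2)_{i\le n}$, the
positive excesses are i.i.d. exponential, with rate 1 for $(E_i')$ and rate
$1-\eta$ for $(E_i'')$. The Kullback--Leibler divergence between these two
vectors is therefore at most
\[
n\pr(E_1'>T_2)\,\eta^2\le Cn\e^{-T_2}\epsilon^2\nu^2=C\epsilon^2\;.
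\]
For $\epsilon$ small, the two hypotheses are at distance at most $1/4$.
Lemma~\ref{lem:kernel} replaces them by two laws in $\mathcal P$ with the same
marginal distributions and at distance at most $1/2$. The two-point bound
concludes the proof. \qed

\end{document}
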